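\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\B}{\mathfrak B}
\newcommand{\BH}{\mathbb B(\mathcal H)}
\newcommand{\LG}{L^1(G\,\vert\,\mathscr C)}
\newcommand{\DG}{\mathcal D(G\,\vert\,\mathscr C)}
\newcommand{\Gev}{\mathcal G_{\rm c}^\sigma(\R)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{Functional calculus in algebras of integrable cross-sections\\
over Lie groups of exponential growth}
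\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a connected Lie group $G$ non-resonant if, for every $X$ in its Lie algebra, generalized eigenvectors of $\ad X$ whose eigenvalues have opposite nonzero real parts commute. We prove that every self-adjoint test function $\Phi$ on such a group satisfies
$$\log\norm{e^{it\Phi}}_1=O(|t|^\theta),\quad\text{as }|t|\to\infty,$$
where $\theta<1$ depends only on $G$. The same holds for test sections of any Fell bundle pulled back from a quotient of polynomial growth. In this form the estimate characterizes the non-resonant groups among all simply connected Lie groups. It yields a functional calculus for compactly supported Gevrey functions. We deduce that the cross-sectional algebras are $^*$-regular, that these Gevrey functions are $L^1$-multipliers for every sub-Laplacian, and that a triangular algebraic group has such a calculus exactly when its group algebra is symmetric.
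\end{abstract}

\section{Introduction}

The ideal theory of a group algebra depends on having elements that are killed by some representations and not by others. In $L^1(\R)$ one uses functions with compactly supported Fourier transform. On a noncommutative group the standard substitute is Dixmier's functional calculus \cite{Di}: if $G$ has polynomial growth and $f=f^*\in C_{\rm c}(G)$, then $\norm{e^{itf}}_1$ grows polynomially, so smooth functions act on $f$. Flores \cite{Fl} extended this to the algebra $\LG$ of a Fell bundle and deduced its $^*$-regularity.

Both proofs bound an $L^1$-norm by a $C^*$-norm times a power of the volume of a ball. On a group of exponential growth this gives nothing, and the conclusion can fail: some solvable groups have non-symmetric group algebras \cite{LP} and sub-Laplacians of holomorphic $L^1$-type \cite{CM,HLM}. On the other hand, Boidol \cite{Bo} and Poguntke \cite{Po} showed by representation theory that many groups of exponential growth are $^*$-regular and symmetric. So one is led to ask which groups carry a calculus like Dixmier's. We give an answer in terms of the Lie algebra.

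Let $G$ be a connected Lie group with Lie algebra $\g$. For $X\in\g$ and $\mu\in\R$, let $\g_\mu(X)\subset\g$ be the spectral subspace of $\ad X$ for the eigenvalues of real part $\mu$. We call $G$ \emph{non-resonant} if
$$[\g_\mu(X),\g_{-\mu}(X)]=0\qquad\text{for all }X\in\g\text{ and all }\mu\neq0 .$$
Groups of polynomial growth and metabelian groups are non-resonant. So is $N\rtimes\R$, for any nilpotent $N$ and any derivation without eigenvalues in $i\R$.

We call a Fell bundle $\mathscr C$ over $G$ \emph{admissible} if it is pulled back from a quotient $G/E$ of polynomial growth. Its \emph{test sections} are the continuous, compactly supported sections that are smooth along $E$ (Definition \ref{test}). They form a space $\DG$. The choice $E=G$ covers $C_{\rm c}^\infty(G)\subset L^1(G)$, and the choice $E=\{e\}$ is the setting of \cite{Fl}.

\begin{thm}\label{main}
Let $G$ be a connected Lie group.
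\begin{enumerate}
\item[(a)] If $G$ is non-resonant, there is $\theta\in(0,1)$ such that, for every admissible bundle $\mathscr C$ and every $\Phi=\Phi^*\in\DG$,
\begin{equation}\label{growth}
\log\norm{e^{it\Phi}}_1=O(|t|^\theta),\quad\text{as }|t|\to\infty .
\end{equation}
In particular, compactly supported Gevrey functions of order $\sigma<1/\theta$ act on $\Phi$.
\item[(b)] If $G$ is simply connected and resonant, there are an admissible bundle, coming from a $C^*$-dynamical system, and $\Phi=\Phi^*\in\DG$ for which \eqref{growth} fails for every $\theta<1$.
\end{enumerate}
\end{thm}

To our knowledge, part (a) is new even for scalar functions. Non-quasi-analytic calculi go back to Beurling and Domar \cite{Do}, and were used on weighted groups of polynomial growth in \cite{DLM}. The earlier positive results on groups of exponential growth concern sub-Laplacians adapted to a semidirect product decomposition \cite{CGHM,Mu,He,Gn,MOV}. For those operators they need only finitely many derivatives, and so they give more than Theorem \ref{main}. In our generality, \eqref{growth} cannot be replaced by a polynomial bound (Example \ref{heis}). We do not determine the best $\theta$.

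The proof of (a) reduces to an inequality on a nilpotent group with dilations $\delta_s$ that may expand some directions and contract others. Roughly, a $\tau$-chain is a sequence of operator-valued bump functions of size $e^\tau$ and $C^*$-norm at most $1$, dilated along a path $s_1,\dots,s_n$ with steps of length at most $\tau$. The precise definitions are in Section \ref{chains}.

\begin{thm}[Chain inequality]\label{chainthm}
Let $N$ be a simply connected nilpotent Lie group with a non-resonant grading. There are $C>0$ and $\kappa<1$ such that every $\tau$-chain satisfies
$$\norm{\phi_1*\cdots*\phi_n}_1\leq\exp(C\tau n^\kappa).$$
\end{thm}

The trivial exponent is $\kappa=1$. The difficulty comes from brackets between expanding and contracting directions. We fix the frequency of a central bracket of this kind. It matters only when the path is near one critical level. A long excursion from that level makes the $C^*$-norm small, by an uncertainty principle, while a path without long excursions has small support. Balancing these two effects saves a power of $n$.

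Our applications concern ideals and spectral multipliers. Recall that a Banach $^*$-algebra is symmetric if its self-adjoint elements have real spectrum. It is $^*$-regular if its $^*$-structure space is canonically homeomorphic to the primitive ideal space of its enveloping $C^*$-algebra.

\begin{thm}\label{appl}
Let $G$ be a non-resonant connected Lie group and let $\theta$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] $\LG$ is $^*$-regular for every admissible bundle $\mathscr C$.
\item[(b)] Let $L$ be any right-invariant sub-Laplacian and $m$ a compactly supported Gevrey function of order $\sigma<1/\theta$. Then $m(L)$ has an integrable convolution kernel, so it is bounded on $L^p(G)$ for $1\leq p\leq\infty$.
\end{enumerate}
\end{thm}

Theorem \ref{main}(b) uses a nontrivial coefficient algebra. We obtain the converse for scalar functions in the following class, which contains the identity component of every real algebraic group of triangular matrices.

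\begin{thm}\label{alg}
Let $G=U\rtimes\R^r$, where $U$ is simply connected and nilpotent and $\R^r$ acts on its Lie algebra diagonalizably over $\R$. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is non-resonant.
\item[(ii)] Every self-adjoint $\Phi\in C_{\rm c}^\infty(G)$ satisfies \eqref{growth} for some $\theta<1$.
\item[(iii)] $L^1(G)$ is $^*$-regular.
\item[(iv)] $L^1(G)$ is symmetric.
\end{enumerate}
\end{thm}

The equivalence of (iii) and (iv) is due to Boidol and Poguntke. The new point is that they imply (ii).

Section \ref{prel} fixes notation and recalls the Gevrey calculus. Section \ref{chains} proves the chain inequality. Sections \ref{upper} and \ref{lower} prove the two parts of Theorem \ref{main}, and Section \ref{cons} contains the applications.

\section{Preliminaries}\label{prel}

Groups carry left Haar measures, and $[x]$ is the point mass at $x$. Exponentials are taken in the unitization $\widetilde\B$ of a Banach $^*$-algebra $\B$. The positive constants $c$ and $C$ may change from line to line.

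For $\sigma>1$, the Gevrey class $\Gev$ consists of the compactly supported functions with $\norm{f^{(k)}}_\infty\leq A^{k+1}k!^\sigma$ for some $A$ and all $k$. It contains bump functions, and it is stable under products and analytic changes of variable. For $\widehat f(t)=\int f(x)e^{-itx}dx$, integration by parts gives
\begin{equation}\label{gev}
|\widehat f(t)|\leq CA\exp\big(-c(|t|/A)^{1/\sigma}\big),
\end{equation}
where $c$ and $C$ depend only on $\sigma$ and the length of the support. We say that $b=b^*\in\B$ has \emph{growth exponent $\theta$} if $\log\norm{e^{itb}}=O(|t|^\theta)$. The next lemma is the standard argument of \cite{Di,Do,BLSV}.

\begin{lem}\label{calc}
\begin{enumerate}
\item[(i)] Let $b$ have growth exponent $\theta<1/\sigma$ and let $f\in\Gev$. Then $f(b)=\frac1{2\pi}\int\widehat f(t)e^{itb}dt$ exists in $\widetilde\B$, and it lies in $\B$ if $f(0)=0$. Every $^*$-representation $\Pi$, extended unitally, satisfies $\Pi(f(b))=f(\Pi(b))$.
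\item[(ii)] Suppose that the elements having some growth exponent less than $1$ are dense in the self-adjoint part of $\B$. If $\Pi_1,\Pi_2$ are $^*$-representations and $\ker\Pi_1\subset\ker\Pi_2$, then $\norm{\Pi_2(b)}\leq\norm{\Pi_1(b)}$ for all $b\in\B$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{gev} and Fourier inversion. If the inequality in (ii) fails, it fails for a self-adjoint $b$ with growth exponent less than $1$. Choose a Gevrey function $f$ of suitable order that vanishes on $[-\norm{\Pi_1(b)},\norm{\Pi_1(b)}]$ and equals $1$ at $\pm\norm{\Pi_2(b)}$. Then $f(b)\in\ker\Pi_1\setminus\ker\Pi_2$.
\end{proof}

Let $\phi$ be an integrable function, or a finite measure, with values in $\BH$. We write $\norm\phi_p$ for the $L^p$-norm of $x\mapsto\norm{\phi(x)}$. For a unitary representation $\pi$ and the left regular representation $\lambda$, we put
$$\pi(\phi)=\int\phi(x)\otimes\pi(x)\,dx,\qquad\norm\phi_*=\norm{\lambda(\phi)}.$$
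We need the following form of the strengthened Young inequality of \cite{Fl}.

\begin{lem}\label{young}
On a unimodular group, $\norm{\phi*\Theta*\psi}_\infty\leq\norm\phi_2\norm\Theta_*\norm\psi_2$.
\end{lem}

\begin{proof}
For a unit vector $\xi\in\mathcal H$, the function $(\Theta*\psi)(\cdot)\xi=\lambda(\Theta)(\psi(\cdot)\xi)$ has $L^2$-norm at most $\norm\Theta_*\norm\psi_2$. Convolve it with $\phi$ and apply the Cauchy--Schwarz inequality.
\end{proof}

For Fell bundles we refer to \cite[Chapter VIII]{FD}.

\begin{defn}\label{test}
Let $E$ be a closed normal subgroup of $G$ such that $G/E$ has polynomial growth, and let $\mathscr C$ be the pull-back of a Fell bundle over $G/E$. Its fibers are constant on each coset $Eg$. The space $\DG$ consists of those $\Phi\in C_{\rm c}(G\,\vert\,\mathscr C)$ for which the maps $E\ni x\mapsto\Phi(xg)$ are smooth, with each right-invariant derivative bounded uniformly in $x$ and $g$.
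\end{defn}

If $\Phi\in C_{\rm c}(G\,\vert\,\mathscr C)$ and $\beta\in C_{\rm c}^\infty(E)$, then $\beta*\Phi*\beta^*\in\DG$. So self-adjoint test sections are dense in the self-adjoint part of $\LG$. We also recall that a connected Lie group has polynomial growth if and only if every $\ad X$ has purely imaginary spectrum \cite{Gu,Je}. Such a group is unimodular.

\section{Long convolution products on nilpotent groups}\label{chains}

Let $N$ be a simply connected nilpotent Lie group, identified with its Lie algebra $\n$ by the exponential map. Suppose that $\n=\bigoplus_\alpha\n_\alpha$ is graded by weights $\alpha\in(\R^r)^*$. For $s\in\R^r$, let $\delta_s$ be the automorphism equal to $e^{\alpha(s)}$ on $\n_\alpha$. We call the grading \emph{non-resonant} if $\n_0=0$ and $[\n_\alpha,\n_\beta]=0$ whenever $\alpha$ and $\beta$ are linearly independent.

Fix a Euclidean norm for which the spaces $\n_\alpha$ are orthogonal. Fix also an integer $d>\dim N$, which we keep when passing to subgroups and quotients. An automorphism $a$ acts on functions by $a\phi=|\det a|^{-1}\phi\circ a^{-1}$. This action preserves convolution, $\norm\cdot_1$ and $\norm\cdot_*$.

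\begin{defn}
Let $\tau\geq1$. A \emph{$\tau$-bump} is a $C^{2d}$ function $\psi:N\to\BH$, supported in $\{|x|\leq e^\tau\}$, whose partial derivatives of order at most $2d$ are bounded by $e^\tau$. A \emph{$\tau$-chain} is a sequence $\phi_j=\delta_{s_j}\psi_j$, $1\leq j\leq n$, where the $\psi_j$ are $\tau$-bumps and
$$n\leq\tau,\qquad\norm{\psi_j}_*\leq1,\qquad|s_{j+1}-s_j|\leq\tau .$$
We call $N$ \emph{tame} if it satisfies the conclusion of Theorem \ref{chainthm}, with constants independent of $\mathcal H$.
\end{defn}

Constants in this section depend only on the graded group and on $d$. Since $n\leq\tau$, factors $C^n$ can be absorbed in $e^{C\tau}$. We use the following facts without further comment.
\begin{itemize}
\item[(1)] The group law is polynomial, and $|x_1\cdots x_m|\leq C(m+\sum|x_j|)^C$. On the ball of radius $e^\tau$, bounds for partial derivatives and for left- or right-invariant derivatives are equivalent up to a factor $e^{C\tau}$.
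\item[(2)] If $\psi$ is a $\tau$-bump and $\norm{a^{\pm1}}\leq e^{\tau'}$, then $a\psi$ is a $C(\tau+\tau')$-bump.
\item[(3)] Cut a $\tau$-chain into consecutive blocks of length at most $m$. The products of the blocks form a $Cm\tau$-chain.
\end{itemize}
To see (3), give each block the parameter $s_j$ of its first term. Its support is controlled by (1). Right-invariant derivatives fall on the first term, and every other term has $L^1$-norm at most $e^{C\tau}$.

\begin{lem}\label{contract}
If all weights are positive multiples of one nonzero functional $\beta$, then every $\tau$-chain satisfies $\norm{\phi_1*\cdots*\phi_n}_1\leq e^{C\tau}$. In particular, $N$ is tame.
\end{lem}

\begin{proof}
Choose $k$ with $\beta(s_k)$ maximal, and dilate the whole chain so that $s_k=0$. All the $\phi_j$ are then supported in $\{|x|\leq e^\tau\}$. Write their product as $F=A*\phi_k*A'$. Its support has volume at most $e^{C\tau}$, so it suffices to show that $\norm F_\infty\leq e^{C\tau}$.

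Let $\rho$ be a fixed representation of $N$ by upper unitriangular matrices. Its entries are polynomials, so
$$(\lambda\otimes\rho)(A)=\prod_{j<k}\big(\lambda(\phi_j)\otimes1+R_j\big),$$
with $R_j$ strictly upper triangular and $\norm{R_j}\leq e^{C\tau}$. When the product is expanded, every term with at least $\dim\rho$ factors $R_j$ vanishes. Since $\norm{\phi_j}_*\leq1$, we get $\norm{fA}_*\leq e^{C\tau}$ for each matrix entry $f$ of $\rho$. The same holds for $A'$.

Let $(u_i)$ be a basis of the distributions of order at most $d$ supported at $e$. The group acts unipotently on this space by conjugation, and $u*[x]=[x]*\Ad(x^{-1})u$. Hence
$$u_i*A=\sum_l(f_{il}A)*u_l,\qquad A'*u_i=\sum_lu_l*(f'_{il}A'),$$
where $f_{il}$ and $f'_{il}$ are coefficients of fixed unipotent representations. As $\phi_k$ is a $\tau$-bump, it follows that $\norm{u_i*F*u_l}_*\leq e^{C\tau}$.

By the Sobolev inequality and the Riesz representation theorem, there are scalar functions $a_i,a_i'\in L^2(N)$ with $[e]=\sum a_i*u_i=\sum u_i*a_i'$. Apply Lemma \ref{young} to each term of $F=\sum_{i,l}a_i*(u_i*F*u_l)*a_l'$.
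\end{proof}

\begin{lem}\label{product}
If $N_1$ and $N_2$ are tame, then so is $N_1\times N_2$.
\end{lem}

\begin{proof}
Let $\kappa$ be an exponent for both groups and put $m=\lceil\sqrt n\,\rceil$. Cut a $\tau$-chain into at most $m$ blocks of length at most $m$. Write their products as $\delta_{t_i}F_i$, where $F_i$ is a $\tau'$-bump and $\tau'=Cm\tau$.

The functions $y\mapsto\lambda_{N_1}(\phi_j(\cdot,y))$ form a $C\tau$-chain on $N_2$, with values in $\mathbb B(\mathcal H\otimes L^2(N_1))$. Tameness of $N_2$, applied to one block, gives $\int\norm{F_i(\cdot,y)}_*dy\leq\exp(C\tau m^\kappa)$. On the ball $|y|\leq e^{\tau'}$ put
$$g_i(y)=\norm{F_i(\cdot,y)}_*+e^{-d\tau'},$$
so that $\int g_i\leq\exp(C\tau m^\kappa)$. For fixed points $y_i$ in this ball, the functions $\delta_{t_i}\big(F_i(\cdot,y_i)/g_i(y_i)\big)$ form a $C\tau'$-chain on $N_1$. Apply tameness of $N_1$ and integrate over the $y_i$. This gives
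$$\norm{\phi_1*\cdots*\phi_n}_1\leq\exp(C\tau'm^\kappa)\prod_i\int g_i\leq\exp\big(C\tau n^{(1+\kappa)/2}\big).\qedhere$$
\end{proof}

We turn to the uncertainty principle. Fix an even, smooth probability density $\omega$ supported in $[-1,1]$. Given a unitary representation $\pi$ of $N$ and $Y\in\n$, the operator
$$P(Y)=\int\omega(t)\pi(\exp tY)\,dt$$
is a self-adjoint contraction. Let $V\subset{\rm End}(\n)$ be the linear span of $\Ad(N)$. It is a unital algebra containing $\ad\n$. The integration by parts below follows Christ \cite{Ch} and Ricci--Stein \cite{RS}. We carry it out on a free nilpotent group, so that the constants do not depend on $Y$.

\begin{lem}\label{uncert}
Fix $v\in V$. There are $c,C>0$ with the following property. If $Y\in\n$, $\Lambda>0$ and $\norm{d\pi(vY)\xi}\geq\Lambda\norm\xi$ for all smooth vectors $\xi$, then every $\tau$-bump $\phi$ satisfies
$$\norm{\pi(\phi)(1\otimes P(Y))}\leq e^{C\tau}\Lambda^{-c}.$$
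\end{lem}

\begin{proof}
We may assume that $\Lambda\geq1$. Fix $0\leq\eta\in C_{\rm c}^\infty(N)$ equal to $1$ near $e$, and put
$$P_x=P(\Ad(x)Y)=\pi(x)P(Y)\pi(x)^{-1},\qquad T=\int\eta(x)P_x^2\,dx\geq0 .$$
The support of $\phi$ is covered by $e^{C\tau}$ left translates of $\{\eta=1\}$. Since $\pi(x)P(Y)=P_x\pi(x)$, the Cauchy--Schwarz inequality gives
$$\norm{\pi(\phi)(1\otimes P(Y))}^2\leq\norm\phi_2^2\,\Big\lVert\int_{{\rm supp}\,\phi}P_x^2\,dx\Big\rVert\leq e^{C\tau}\norm T .$$
It remains to prove that $\norm T\leq C\Lambda^{-c}$.

Let $F$ be the free nilpotent Lie group on the vector space $V$, of the same step as $N$. The linear map $v'\mapsto v'Y$ extends to a homomorphism $F\to N$. Let $\pi'$ be its composition with $\pi$. For $y=(t_1,x_1,\dots,t_k,x_k)\in(\R\times N)^k$, put
$$\Gamma(y)=\prod_{j=1}^k\exp_F\big(t_j\Ad(x_j)\big),\qquad a(y)=\prod_{j=1}^k(\omega*\omega)(t_j)\eta(x_j).$$
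Then $T^k=\int a(y)\pi'(\Gamma(y))\,dy$. The vectors $\Ad(x)\in V$ generate the Lie algebra of $F$. By Chow's theorem we can therefore fix $k$ so that the polynomial map $\Gamma$ is a submersion at some point. Let $J$ be a nonzero maximal minor of $d\Gamma$ in a right-invariant frame. By Cramer's rule there is a polynomial vector field $\Xi$ such that $d\Gamma(\Xi)$ is $J$ times the right-invariant field $v$. None of $k,a,J,\Xi$ depends on $Y$ or $\pi$.

Let $\zeta$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $0<\epsilon\leq1$, put $a_\epsilon=a\,\zeta(J/\epsilon)$ and $T_\epsilon=\int a_\epsilon\,\pi'(\Gamma)\,dy$. The sublevel estimate for a nonzero polynomial gives $\norm{T^k-T_\epsilon}\leq C\epsilon^c$. For a smooth unit vector $\xi$, integration by parts gives
$$\Lambda\norm{T_\epsilon\xi}\leq\norm{d\pi'(v)T_\epsilon\xi}\leq\int\big|{\rm div}(a_\epsilon J^{-1}\Xi)\big|\,dy\leq C\epsilon^{-2}.$$
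Take $\epsilon=\Lambda^{-1/3}$ and use $\norm T^k=\norm{T^k}$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{central}
Let $r=1$ and let $Z\in\n_1$ be a central unit vector. Suppose that there are $\gamma>0$, $Y\in\n_{-\gamma}$ and $v\in V$ such that
\begin{equation}\label{top}
v\Ad(w)Y=Z\qquad\text{for all }w\in N .
\end{equation}
Write $\bar\phi$ for the push-forward of $\phi$ to $N/\R Z$. There are $C$ and $\kappa<1$ such that, if $B\geq1$ and a $\tau$-chain satisfies $\norm{\bar\phi_j}_1\leq B$ for all $j$, then
$$\norm{\phi_1*\cdots*\phi_n}_1\leq B^n\exp(C\tau n^\kappa).$$
\end{prop}

\begin{proof}
Call $l_j=s_j/\tau$ the \emph{level} of $j$. Consecutive levels differ by at most $1$.

\smallskip
\emph{Step 1: fixing the central frequency.} Let $b$ be a Schwartz function with $1_{[-1,1]}\leq\widehat b\leq1_{[-2,2]}$. Regard it as a central measure on $\R Z$, and put $b_k=\delta_{k\tau}b$ for $k\in\Z$. Since $e^\tau>2$, we have $b_k*b_{k'}=b_{k'}$ for $k<k'$. We claim that
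\begin{equation}\label{lowhigh}
\norm{\phi_j*b_k}_1\leq CB+e^{(C+l_j-k)\tau},\qquad
\norm{\phi_j-\phi_j*b_k}_1\leq e^{(C+k-l_j)\tau}.
\end{equation}
Apply $\delta_{-s_j}$. This turns $\phi_j$ into the bump $\psi_j$ and $b_k$ into $b'(z)=L^{-1}b(z/L)$, where $L=e^{(k-l_j)\tau}$. For $y\perp Z$, the function $(\psi_j*b')(y+zZ)$ differs from $\bar\psi_j(y)b'(z)$ by at most $Ce^\tau L^{-1}\norm{\psi_j}_1$ in $L^1$. This gives the first bound. The second follows from $\norm{\psi_j-\psi_j*b'}_1\leq CL\norm{\partial_Z\psi_j}_1$.

Put $\beta_k=b_{k-1}-b_{k+2}$. Then $0\leq\widehat\beta_k\leq1$ and $\beta_k*(b_k-b_{k+1})=b_k-b_{k+1}$. Fix $K$ at least $2$ larger than the constant in the exponents of \eqref{lowhigh}. With $B_1=CB\geq1$, we have
\begin{equation}\label{far}
\norm{\phi_j*\beta_k}_1\leq B_1\qquad\text{if }|l_j-k|\geq K .
\end{equation}
Let $k_0=\lfloor\min l_j-K\rfloor$ and $k_1=\lceil\max l_j+K\rceil$. Convolve the product of the chain with
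$$[e]=([e]-b_{k_0})+\sum_{k_0\leq k<k_1}(b_k-b_{k+1})+b_{k_1}.$$
In the first term we may attach $[e]-b_{k_0+1}$ to every factor, and in the last we may attach $b_{k_1-1}$. By \eqref{lowhigh}, these two terms have norm at most $(CB)^n$. In each of the $O(n)$ other terms we may attach $\beta_k$ to every factor, and then dilate so that $k=0$. It is therefore enough to bound the product of the functions $\chi_j=\phi_j*\beta_0$. They satisfy $\norm{\chi_j}_*\leq1$. For an interval $I$ of indices, let $\chi_I$ be their ordered product over $I$.

\smallskip
\emph{Step 2: the gain from an excursion.} Call $j$ \emph{near} if $|l_j|<K$, and \emph{far} otherwise. A \emph{gap} is a maximal interval $I$ of far indices lying between two near indices. Its \emph{depth} is $h=\max_{j\in I}|l_j|$. We claim that there is a constant $K'\geq2K+2$ such that
\begin{equation}\label{gain}
\norm{\chi_I}_*\leq B_1^{|I|}e^{-c\tau h}\qquad\text{if }h\geq K'.
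\end{equation}
Let $i$ be the first index of $I$, so that $|l_i|<K+1$. Choose $j\in I$ with $|l_j|=h$, and note that $j>i$. If $l_j=h$, then \eqref{lowhigh} gives $\norm{\chi_I}_*\leq\norm{\chi_j}_1\leq e^{(C-h)\tau}$, which suffices.

If $l_j=-h$, put $R=e^{\gamma h\tau/2}$. Then $\delta_{-s_j}(RY)=R^{-1}Y$. So, with $P$ formed in the regular representation,
$$\norm{\lambda(\chi_j)-(1\otimes P(RY))\lambda(\chi_j)}\leq e^{C\tau}R^{-1}.$$
Let $\Theta=\chi_{i+1}*\cdots*\chi_{j-1}$. By \eqref{far}, $\norm\Theta_1\leq B_1^{|I|}$. Writing $\lambda(\Theta)$ as an integral over $w\in N$ and moving $P$ to the left of $\lambda(w)$, we get
$$\norm{\chi_i*\Theta*\chi_j}_*\leq e^{C\tau}R^{-1}+\norm\Theta_1\sup_w\norm{\lambda(\chi_i)(1\otimes P(R\Ad(w)Y))}.$$
The operator $\lambda(\beta_0)$ is supported on the subrepresentation where $|d\lambda(Z)|\geq e^{-2\tau}$, and $\phi_i$ is a $C\tau$-bump. By \eqref{top}, Lemma \ref{uncert} applies there with $\Lambda=Re^{-2\tau}$, uniformly in $w$. Hence $\norm{\chi_I}_*\leq B_1^{|I|}e^{C\tau-c\tau h}$, and \eqref{gain} follows when $K'$ is large.

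\smallskip
\emph{Step 3: from the $C^*$-norm to the $L^1$-norm.} Call a gap \emph{deep} if its depth is at least $K'$. A \emph{window} is an interval $W$ whose endpoints are near. Let $S$ be the sum of the depths of the deep gaps in $W$, and let $H$ be the largest of them. If there are none, put $S=0$ and $H=K'$. We claim that
\begin{equation}\label{confine}
\norm{\chi_W}_1\leq1+B_1^{|W|}e^{C_0\tau H-c_0\tau S}
\end{equation}
for some constants $c_0,C_0>0$. This is clear if $|W|=1$, so let $|W|\geq2$.

Each $\phi_j$ with $j\in W$ is a $C\tau H$-bump. Their product $\phi_W$ is supported in a ball of radius $e^{C\tau H}$. Lemma \ref{young}, with the first and last factors outside, then gives $\norm{\phi_W}_1\leq e^{C\tau H}$. Now $\chi_W=\phi_W*\beta_0^{*|W|}$, and $\beta_0^{*|W|}$ has first absolute moment at most $e^{C\tau}$. So $\chi_W$ has mass at most $1$ outside a ball of radius $e^{C'\tau H}$. On that ball we use Lemma \ref{young} again. The deep gaps avoid the endpoints of $W$, so \eqref{gain} gives
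$$\norm{\chi_W}_\infty\leq e^{C\tau H}B_1^{|W|}e^{-c\tau S}.$$
This proves \eqref{confine}.

\smallskip
\emph{Step 4: cutting at the deepest gap.} We show, by induction on the number of deep gaps, that there are constants $C_1$ and $\kappa<1$ with
\begin{equation}\label{induct}
\norm{\chi_W}_1\leq B_1^{|W|}\exp\big(C_1\tau(1+S)^\kappa\big).
\end{equation}
If $S=0$ or $c_0S\geq C_0H$, this follows from \eqref{confine} with $C_1=C_0K'+1$. Otherwise remove a gap of depth $H$. What remains is two windows, whose sums satisfy $S_1+S_2=S-H$. Since $H\geq2$ and $H>c_0S/C_0$, there is a constant $\epsilon\in(0,1)$ with
$$(1+S_1)+(1+S_2)=1+S-(H-1)\leq(1-\epsilon)(1+S).$$
Choose $\kappa\in(0,1)$ so that $2^{1-\kappa}(1-\epsilon)^\kappa\leq1$. By concavity,
$$(1+S_1)^\kappa+(1+S_2)^\kappa\leq(1+S)^\kappa .$$
Use the induction hypothesis on the two windows and \eqref{far} on the gap. This proves \eqref{induct}.

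Finally, apply \eqref{induct} to the window running from the first near index to the last, if there is one, and apply \eqref{far} to all other indices. A deep gap of depth $h$ has at least $h/2$ indices, so $S\leq2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chainthm}]
We use induction on $\dim N$, the trivial group being tame. If the weights do not lie on one line, non-resonance splits $N$ into a direct product of smaller graded groups, and Lemma \ref{product} applies. Otherwise write $\n=\n_+\oplus\n_-$ according to the two half-lines. If $[\n_+,\n_-]=0$, use Lemmas \ref{contract} and \ref{product}.

In the remaining case, consider the nonzero iterated brackets of weight vectors in which weights from both half-lines occur. Let $Z$ be one of maximal length, scaled to have norm $1$. By maximality it is central. Its weight $\beta$ is nonzero because $\n_0=0$. Replacing $s$ by $\beta(s)$ and $\tau$ by $C\tau$, we may assume that $r=1$ and $Z\in\n_1$.

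One entry $Y$ of the bracket has negative weight. As a function of that entry the bracket is a product of operators in $\ad\n$, so $Z=vY$ with $v\in V$. For $w\in N$, the vector $v(\Ad(w)Y-Y)$ is a sum of longer brackets of the same kind. It therefore vanishes, and \eqref{top} holds.

By induction $N/\R Z$ is tame. The push-forward of a $\tau$-chain is a $C\tau$-chain, since amenability of $\R Z$ gives $\norm{\bar\phi}_*\leq\norm\phi_*$. Let $\kappa<1$ serve both for the quotient and for Proposition \ref{central}. Cut the chain into at most $m=\lceil\sqrt n\,\rceil$ blocks of length at most $m$. The block products form a $Cm\tau$-chain, to which Proposition \ref{central} applies with $B=\exp(C\tau m^\kappa)$. The resulting bound is $\exp(C\tau m^{1+\kappa})\leq\exp(C\tau n^{(1+\kappa)/2})$.
\end{proof}

\section{The growth of test sections}\label{upper}

Suppose that $\g$ has compact Levi factor. On each composition factor of the $\g$-module $\g_{\mathbb C}$ the radical acts by scalars. So, for a suitable inner product, $\ad X$ acts there as $\alpha(X)$ plus a skew-Hermitian operator, where $\alpha$ is a real character of $\g$. We call these characters the \emph{real roots}.

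\begin{lem}\label{structure}
Let $G$ be simply connected and non-resonant. Then $G=N\rtimes Q$, where $Q$ has polynomial growth and $N$ is nilpotent with a non-resonant grading. Moreover:
\begin{enumerate}
\item[(i)] There is a continuous homomorphism $s:Q\to\R^r$ such that $\Ad(q)|_\n=\delta_{s(q)}\nu(q)$, where, for each compact $K\subset Q$, we have $\norm{\nu(q)^{\pm1}}\leq Cm^C$ for $q\in K^m$.
\item[(ii)] If $G/E$ has polynomial growth, then $N\subset E$.
\end{enumerate}
\end{lem}

\begin{proof}
An $\mathfrak{sl}_2$-triple would give a resonance, so the Levi factor is compact. Let $\mathcal R$ consist of $0$ and the real roots. Choose $X_0\in\g$ at which the elements of $\mathcal R+\mathcal R$ take distinct values. The spaces $\g_\alpha=\g_{\alpha(X_0)}(X_0)$ grade $\g$ by functionals on $\R^r=\g/[\g,\g]$. Put $\mathfrak q=\g_0$ and $\n=\bigoplus_{\alpha\neq0}\g_\alpha$.

By non-resonance $\n$ is an ideal. It lies in both the radical and $[\g,\g]$, so it is nilpotent. Thus $G=N\rtimes Q$. Let $s:Q\to\R^r$ be the natural homomorphism and put $\nu(q)=\delta_{-s(q)}\Ad(q)$. This is a representation of $Q$ on $\g_{\mathbb C}$, block triangular with unitary diagonal blocks. That proves (i). Since $\nu=\Ad$ on $\mathfrak q$, it also proves that $Q$ has polynomial growth.

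If $\alpha$ and $\beta$ are linearly independent, choose $X\in\mathfrak q$ with $\alpha(X)=1$ and $\beta(X)=-1$. Then $\g_\alpha\subset\g_1(X)$ and $\g_\beta\subset\g_{-1}(X)$, so these spaces commute. Finally, if $G/E$ has polynomial growth, then $\ad X_0$ has imaginary spectrum on its Lie algebra. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We may assume that $G$ is simply connected. To see this, pull $\mathscr C$ and $\Phi$ back to the universal cover. Multiply $\Phi$ by a real, inversion-invariant test function whose sum over each fiber above ${\rm supp}\,\Phi$ is $1$. The result is a self-adjoint test section. Summation over the fibers is a contractive homomorphism that maps it to $\Phi$.

Write $G=N\rtimes Q$ as in Lemma \ref{structure}, and scale $\Phi$ so that $\norm\Phi_1\leq1$. Constants may now depend on $\Phi$. An isometric $^*$-representation of the bundle over $G/E$ lets us regard sections as strongly continuous $\BH$-valued functions, multiplied by ordinary convolution. For a section $\Psi$, $x\in N$ and $q\in Q$, put
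$$\Psi_q(x)=|\det\Ad(q)|_\n|^{-1}\,\Psi(xq).$$
Then
\begin{equation}\label{fiber}
\norm\Psi_1=\int_Q\norm{\Psi_q}_1\,dq,\qquad
(\Psi*\Psi')_q=\int_Q\Psi_p*\Ad(p)\Psi'_{p^{-1}q}\,dp .
\end{equation}
Let $U$ be the quasi-regular representation of $G$ on $L^2(N)$ and put $\widehat\Psi(q)=\int_N\Psi_q(x)\otimes U(xq)\,dx$. Then $\norm{\widehat\Psi(q)}=\norm{\Psi_q}_*$. The map $\Psi\mapsto\widehat\Psi$ carries convolution on $G$ to convolution on $Q$, and $\Pi(\Psi)=\lambda_Q(\widehat\Psi)$ is a $^*$-representation.

Let $\tau\geq1$ and $m=\lceil10\tau\rceil$. Write the Taylor polynomial of degree $m$ of $e^{i\tau z}$ as $1+i\tau z+z^2w(z)$. The absolute values of the omitted coefficients have sum at most $e^{-10\tau}$. Hence $|w|\leq C\tau^2$ on $[-1,1]$, and the section
$$\Psi=i\tau\Phi+\Phi*w(\Phi)*\Phi$$
satisfies $1+\Psi=e^{i\tau\Phi}(1-R)$, where $R$ commutes with $\Phi$ and $\norm R_1\leq1/2$. Consequently
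\begin{equation}\label{taylor}
\norm{e^{in\tau\Phi}}_1\leq2^n\norm{(1+\Psi)^n}_1\leq4^n\max_{0\leq j\leq n}\norm{\Psi^j}_1 .
\end{equation}

Since $\Pi(\Phi)$ is a self-adjoint contraction, Lemma \ref{young} on $Q$ gives
$$\norm{\Psi_q}_*\leq\tau\norm{\widehat\Phi}_\infty+\norm{\widehat\Phi}_2^2\,\norm{w(\Pi(\Phi))}\leq C\tau^2 .$$
Let $K\subset Q$ be a compact set containing $e$ and the image of ${\rm supp}\,\Phi$. Then $\Psi_q=0$ for $q\notin K^m$, and every $\Psi_q$ is supported in $\{|x|\leq e^{C\tau}\}$. We can also write $\Psi=\Phi*\Theta$, with $\Theta$ in the unitization and $\norm\Theta_1\leq e^\tau$. In \eqref{fiber}, right-invariant derivatives along $N$ fall on $\Phi$, where they are bounded because $N\subset E$. So every $\Psi_q$ is a $C\tau$-bump.

Now let $n\leq\tau$. For $q_1,\dots,q_n\in K^m$ put $p_j=q_1\cdots q_{j-1}$. By \eqref{fiber},
$$\norm{\Psi^n}_1\leq\int_{(K^m)^n}\norm{\Ad(p_1)\Psi_{q_1}*\cdots*\Ad(p_n)\Psi_{q_n}}_1\,dq_1\cdots dq_n .$$
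By Lemma \ref{structure}(i), the functions $\Ad(p_j)\Psi_{q_j}=\delta_{s(p_j)}\nu(p_j)\Psi_{q_j}$, divided by $C\tau^2$, form a $C\tau$-chain. Theorem \ref{chainthm} and the polynomial growth of $Q$ give
$$\norm{\Psi^n}_1\leq(C\tau)^{Cn}\exp(C\tau n^\kappa).$$
For $t\geq1$, take $n=\lfloor t^{1/3}\rfloor$ and $\tau=t/n$ in \eqref{taylor}. This proves \eqref{growth} with $\theta=(2+\kappa)/3$. For negative $t$, take adjoints. The last assertion is Lemma \ref{calc}(i).
\end{proof}

\section{Resonant groups}\label{lower}

If the Levi factor of $\g$ is not compact, then $G$ is not amenable. The regular representation is faithful on $L^1(G)$ and does not weakly contain the trivial one. So Theorem \ref{main}(b) follows from Lemma \ref{calc}(ii), with scalar $\Phi$.

For the rest of this section, $G$ is simply connected with compact Levi factor, and $N$ is its nilradical. Then $G/N$ is the product of a vector group and a compact group. Fix $X\in\g$ such that $\ad X$ has an eigenvalue outside $i\R$, and put
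$$a=e^{\ad X}|_\n,\qquad\n_\mu=\n\cap\g_\mu(X).$$
For $\mu\neq0$ we have $\n_\mu=\g_\mu(X)$. We use linear coordinates on $\n$ adapted to this grading. For a polynomial $\Gamma$ in variables $x_1,\dots,x_T\in\n$, let $\norm\Gamma$ be the sum of the norms of its coefficients.

Fix a probability density $p\in C_{\rm c}^\infty(N)$. The \emph{centered expansion} of $\Gamma$ uses, in each variable, the basis consisting of $1$ and the polynomials $x^{\mathbf a}-\int x^{\mathbf a}p$ with $\mathbf a\neq0$. In bounded degree, passing between the two expansions changes the sum of the coefficient norms by at most a constant factor, and it never adds a variable to a term. A term is \emph{mixed} if it involves at least two of the variables $x_j$.

The first lemma shows that each mixed term can be used to increase an $L^1$-norm.

\begin{lem}\label{interfere}
For each $D\in\mathbb N$ there are $c>0$ and a finite set $\mathcal F\subset C_{\rm c}^\infty(N,M_2(\mathbb C))$, whose elements satisfy $\norm\psi_*\leq1$, with the following property. Let $s_1,\dots,s_T\in\Z$, cut $\{1,\dots,T\}$ into $n$ consecutive blocks, and let $\Gamma:N\to\R$ be a polynomial such that
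$$\Gamma\big((a^{s_1}x_1)\cdots(a^{s_T}x_T)\big)=\Gamma_1+\dots+\Gamma_n+R .$$
Suppose that each summand is a real polynomial of degree at most $D$ and norm at most $1$, and that $\Gamma_i$ depends only on the variables of block $i$. Suppose also that, for at least $n/2$ blocks, the centered expansion of $\Gamma_i$ has a mixed coefficient of modulus at least $\epsilon$. Then there are $\psi_j\in\mathcal F$ with
$$\norm{a^{s_1}\psi_1*\cdots*a^{s_T}\psi_T}_1\geq\tfrac12\exp(c\epsilon^2n).$$
\end{lem}

\begin{proof}
For $0<|\mathbf a|\leq D$, choose real test functions $\eta_{\mathbf a}$ with $\norm{\eta_{\mathbf a}}_1\leq1$ and $\int\eta_{\mathbf a}x^{\mathbf b}=c_0\delta_{\mathbf a\mathbf b}$ for all $|\mathbf b|\leq D$, where $c_0>0$. In particular, $\int\eta_{\mathbf a}=0$.

Consider a block with a mixed term as in the statement. Let that term involve the variables $x_{j_1},\dots,x_{j_k}$, in increasing order, and let $\eta_1,\dots,\eta_k$ be the functions matching its exponents. Put
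$$\psi_{j_1}=\begin{pmatrix}p-\eta_1*\eta_1^**p&\pm i\eta_1\\0&0\end{pmatrix},\qquad
\psi_{j_k}=\begin{pmatrix}p-p*\eta_k^**\eta_k&0\\\eta_k&0\end{pmatrix},$$
and $\psi_{j_l}={\rm diag}(p,\eta_l)$ for $1<l<k$. At all other indices, and in all other blocks, put $\psi_j={\rm diag}(p,p)$. These functions belong to a fixed finite set. They satisfy $\norm{\psi_j}_*\leq1$, because $(1-u)^2+u\leq1$ for $0\leq u\leq1$.

The $(1,1)$ entry of $\psi_1(x_1)\cdots\psi_T(x_T)$ is a product of functions $f_i$, one for each block, and $\norm{f_i}_1\leq5$. The real part of $f_i$ has integral $1$, and the imaginary part has integral $0$. In a chosen block, integration against the imaginary part extracts $\pm c_0^k$ times the chosen coefficient. Put $z_i=\int e^{it\Gamma_i}f_i$ for $0<t\leq1$. With suitable signs, Taylor's formula gives
$${\rm Re}\,z_i\geq1+c\epsilon t-Ct^2\ \text{ in the chosen blocks},\qquad{\rm Re}\,z_i\geq1-Ct^2\ \text{ in the others}.$$
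Note that $\epsilon\leq C$. If $t$ is a small enough constant multiple of $\epsilon$, then $|z_i|\geq1/2$ for all $i$, and $\prod|z_i|\geq\exp(c\epsilon^2n)$.

A monomial of $R^l$ involves at most $lD$ blocks, so its integral against $e^{it\sum\Gamma_i}\prod f_i$ has modulus at most $C^l\prod|z_i|$. Since $\norm{R^l}\leq1$, expanding $e^{itR}$ gives
$$\Big|\int e^{it(\sum\Gamma_i+R)}\prod f_i\Big|\geq(2-e^{Ct})\prod|z_i|\geq\tfrac12\prod|z_i|,$$
after decreasing the constant multiple if necessary. The integral on the left pairs the $(1,1)$ entry of the convolution product with the unimodular function $e^{it\Gamma}$.
\end{proof}

Given $\mathcal F$, let $\mathcal N(T)$ be the largest value of $\norm{a^{s_1}\psi_1*\cdots*a^{s_T}\psi_T}_1$ over all $\psi_j\in\mathcal F$ and all integers with $|s_{j+1}-s_j|=1$.

\begin{prop}\label{resonance}
Suppose that $[\n_\mu,\n_{-\mu}]\neq0$ for some $\mu>0$. Then, for a suitable $D$, we have $\mathcal N(T)\geq\exp(T/\log^CT)$ for infinitely many $T$.
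\end{prop}

\begin{proof}
\emph{Step 1: the phase.} Let $N_-,N_0,N_+$ be the subgroups of negative, zero and positive weights. Every $g\in N$ is uniquely a product $g_-g_0g_+$, and the factors depend polynomially on $g$. The space $\m=\sum_{\mu>0}[\n_\mu,\n_{-\mu}]$ is a nonzero ideal of $\n_0$, and $\n_-\oplus\m\oplus\n_+$ is a subalgebra. Choose a maximal proper $a$-invariant subspace $\m'\subset\m$ containing $[\n_0,\m]$. Then $W=\m/\m'$ is central in $\n_0/\m'$ and has dimension at most $2$. The map $a$ acts on $W$ isometrically for some Euclidean norm.

Let $\varpi(g)$ be the image of $g_0$ in $\n_0/\m'$. In exponential coordinates,
\begin{equation}\label{cocycle}
\varpi(gg')=\varpi(g)\varpi(g')+\varpi(g_+g'_-),\qquad\varpi(g_+g'_-)\in W .
\end{equation}
Hence
$$\Omega(y_1,\dots,y_T)=\varpi(y_1\cdots y_T)-\varpi(y_1)\cdots\varpi(y_T)$$
takes values in $W$. Both polynomials on the right have degree at most some $D$ independent of $T$. Their coefficients are bounded independently of $T$, as one sees by setting all but $D$ variables equal to $e$. Every monomial of $\Omega$ is mixed.

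Consider a monomial of $\Omega$ involving $y_{j_1},\dots,y_{j_k}$, where $j_1<\dots<j_k$. Let $\mu_l$ be its total weight in $y_{j_l}$. Invariance under the dilations gives $\sum\mu_l=0$. For $l<k$, apply \eqref{cocycle} with $g=y_1\cdots y_{j_l}$ and $g'$ the remaining product. The monomial must come from $\varpi(g_+g'_-)$, which vanishes when $g_+=e$. Therefore $\mu_1+\dots+\mu_l>0$. After the substitution $y_j=a^{s_j}x_j$, with $|s_j|\leq T$, the monomial contributes a polynomial of norm at most
\begin{equation}\label{size}
CT^C\exp\sum_{l<k}(\mu_1+\dots+\mu_l)(s_{j_l}-s_{j_{l+1}}).
\end{equation}
The partial sums of weights lie in a fixed finite set of positive numbers.

\smallskip
\emph{Step 2: the path.} Start at $s_1=0$ and repeat the following block $n$ times: go up $M$ steps, down $L$ steps, and up $M$ steps. Here $M=C_1L$ for a large integer $C_1$. Each block has $m=2M+L$ indices, and $T=nm$.

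Suppose that a monomial involves two different blocks. Each difference $s_{j_l}-s_{j_{l+1}}$ is at most $L$. If one of them is positive, then both of its heights lie in the range of the descent of one block. In that case the negative differences have sum at most $-(M-L)$. So, for large $C_1$, the exponent in \eqref{size} is never positive. The polynomial $\varpi(y_1)\cdots\varpi(y_T)$ has weight zero in each variable. It follows that
$$\varpi\big((a^{s_1}x_1)\cdots(a^{s_T}x_T)\big)=\Omega_1+\dots+\Omega_n+R,\qquad\norm R\leq CT^C,$$
where $\Omega_i$ is the part of $\Omega$ involving only block $i$, and $C$ does not depend on $L$. After renaming variables, $\Omega_i$ is obtained from $\Omega_1$ by applying a power of $a$ to its values. So all the $\Omega_i$ have the same norm $A$.

Choose $\mu>0$ such that $[\n_\mu,\n_{-\mu}]$ has nonzero image in $W$. Restrict the variables at the top and bottom of the first descent to $x\in\n_\mu$ and $x'\in\n_{-\mu}$. The part of $\Omega_1$ bilinear in them is $a^{M-L}[a^Lx,x']$ modulo $\m'$. Thus $A\geq cL^{-C}e^{\mu L}$. Taking $L=\lceil C_2\log n\rceil$, with $C_2$ large, we get $\norm R\leq A$ for large $n$.

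All monomials of $\Omega_i$ are mixed, so the mixed part of its centered expansion has norm at least $cA$. That part has at most $Cm^D$ terms, and one of its coefficients has norm at least $cAm^{-D}$. Hence there is a coordinate functional $\ell$ on $W$ such that $\ell\circ\Omega_i$ has a centered mixed coefficient of this order for at least half of the blocks. Extend $\ell$ to $\n_0/\m'$ with norm $1$, and apply Lemma \ref{interfere} to $\Gamma=\ell\circ\varpi/A$ with $\epsilon=cm^{-D}$. Since $m=O(\log n)$, the proposition follows.
\end{proof}

It remains to encode all these products in one self-adjoint section. We use a weighted shift, followed by the usual corner embedding into an imprimitivity algebra (compare \cite{Gr,LP}).

\begin{lem}\label{transfer}
Given $\mathcal F$, there are an action of $G/N$ on a $C^*$-algebra and a self-adjoint test section $\Phi$ of the associated bundle over $G$ with the following properties.
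\begin{enumerate}
\item[(i)] If $\Phi$ has growth exponent $\theta<1$, then $\mathcal N(T)\leq\exp(CT^{\theta'})$ for some $\theta'<1$.
\item[(ii)] If $\norm{e^{it\Phi}}_1$ is polynomially bounded, then so is $\mathcal N(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Some real root is nonzero at $X$, so $H=N\exp(\Z X)$ is closed and isomorphic to $N\rtimes_a\Z$. For each finite sequence $\psi_1,\dots,\psi_T\in\mathcal F$ and signs $\epsilon_j=\pm1$, form the weighted shift
$$\sum_{j=1}^TE_{j,j+1}\otimes\big(\psi_j*[\exp\epsilon_jX]\big),$$
where the $E_{j,k}$ are matrix units. Let $\Psi$ be the direct sum of all these shifts. Since $\mathcal F$ is finite, $\Psi\in C_{\rm c}^\infty(H,\BH)$. Moreover $\norm\Psi_*\leq1$ and $\norm{\Psi^T}_1\geq\mathcal N(T)$. The functions
$$S_z=(1-z\Psi)^**(1-z\Psi)-1,\qquad|z|\leq1,$$
define one self-adjoint $S\in C_{\rm c}^\infty(H,\B)$, where $\B$ is the algebra of continuous $\BH$-valued functions on the closed disc.

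Suppose that $S$ has growth exponent $\theta<1$, and fix $1<\sigma<1/\theta$. For $|z|=1-\epsilon$, the spectrum of $1+\lambda(S_z)$ lies in $[\epsilon^2,4]$. Let $\zeta$ be a Gevrey function of order $\sigma$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. The function
$$f(x)=x^{-1}\zeta(x/\epsilon^2)\zeta(5-x)$$
equals $1/x$ on $[\epsilon^2,4]$ and satisfies \eqref{gev} with $A=C\epsilon^{-2}$. Since $\lambda$ is faithful on the unitized $L^1$-algebra, Lemma \ref{calc}(i) shows that $f(1+S_z)*(1-z\Psi)^*$ is the inverse of $1-z\Psi$ there. By \eqref{gev}, its norm is at most $\exp(C\epsilon^{-b})$ for some $b>0$. Cauchy's formula, with $\epsilon=T^{-1/(b+1)}$ and $T\geq2$, gives
$$\mathcal N(T)\leq(1-\epsilon)^{-T}\exp(C\epsilon^{-b})\leq\exp\big(CT^{b/(b+1)}\big).$$
If $\norm{e^{itS}}_1$ is polynomially bounded, the inverse has norm at most $C\epsilon^{-b}$. Taking $\epsilon=1/T$ then gives $\mathcal N(T)\leq CT^b$.

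We now move $S$ to $G$. Let $G$ act by translation on $\mathfrak A=C_0(G/H,\B)$. This action factors through $G/N$, and $G/H$ has an invariant measure because $H/N$ is discrete in the unimodular group $G/N$. Take a smooth local section $\varsigma$ of $G\to G/H$, and a real test function $\xi$ on its domain with $\int\xi^2=1$. For $\psi\in C_{\rm c}(H,\B)$, $g\in G$ and $u\in G/H$, put
$$(\iota\psi)(g,u)=\xi(u)\xi(v)\Delta(\varsigma(v))\,\psi(h),\qquad v=g^{-1}u,\quad h=\varsigma(u)^{-1}g\varsigma(v),$$
where $\Delta$ is the modular function of $G$. For fixed $u$, Weil's formula gives $dg=\Delta(\varsigma(v))^{-1}dh\,dv$. This identity and $\int\xi^2=1$ show that $\iota$ is multiplicative. Since $\Delta|_H$ is the modular function of $H$, it also preserves the involution. Finally,
$$\norm{\iota\psi}_1\geq\sup_u\int_G\norm{(\iota\psi)(g,u)}\,dg=\norm\xi_\infty\norm\xi_1\norm\psi_1 .$$
So $\Phi=\iota S$ is a self-adjoint test section, and $\norm{e^{itS}-1}_1\leq C\norm{e^{it\Phi}-1}_1$.
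\end{proof}

Theorem \ref{main}(b) now follows from Proposition \ref{resonance} and Lemma \ref{transfer}(i). The same lemmas show that Theorem \ref{main}(a) has no polynomial version.

\begin{ex}\label{heis}
Let $N$ be the Heisenberg group, with exponential coordinates $(x,y,z)$, and let $G=N\rtimes\R$ with $a^s(x,y,z)=(e^{2s}x,e^{-s}y,e^sz)$. This group is non-resonant. For $\Gamma=z+xy/2$ and $g_j=(x_j,y_j,z_j)$,
$$\Gamma\big((a^{s_1}g_1)\cdots(a^{s_T}g_T)\big)=\sum_je^{s_j}\Gamma(g_j)+\sum_{j<k}e^{2s_j-s_k}x_jy_k .$$
Let $L=\lceil3\log n\rceil$. For $i=n+1,n,\dots,2$ in turn, take a block of unit steps going from $-2iL$ up to $-iL$, down to $-2iL$, and up to $-2(i-1)L$. The total length is $T=O(n^2\log n)$. Each block contributes a polynomial of bounded norm with a mixed quadratic coefficient equal to $1$. The remaining terms have norm at most $T^2e^{-2L}$, which tends to $0$. Lemma \ref{interfere}, applied to a fixed multiple of $\Gamma$, gives $\mathcal N(T)\geq\frac12e^{cn}$. By Lemma \ref{transfer}(ii), some self-adjoint test section of an admissible bundle over $G$ does not have polynomial growth.
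\end{ex}

\section{Some consequences}\label{cons}

\subsection{\texorpdfstring{$^*$}{*}-Regularity}

\begin{proof}[Proof of Theorem \ref{appl}(a)]
Self-adjoint test sections are dense in the self-adjoint part of $\LG$. By Theorem \ref{main}(a), Lemma \ref{calc}(ii) applies. For a reduced Banach $^*$-algebra such as $\LG$, the conclusion of that lemma is equivalent to $^*$-regularity \cite{BLSV}.
\end{proof}

\subsection{Spectral multipliers}

Let $L=-\sum X_j^2$, where the right-invariant vector fields $X_j$ generate $\g$. We regard $L$ as a self-adjoint operator on $L^2(G)$.

\begin{proof}[Proof of Theorem \ref{appl}(b)]
Let $\omega$ be an even, smooth, compactly supported probability density on $\R$, and put
$$h(x)=\int\omega(t)\cos(t\sqrt x)\,dt .$$
By finite propagation speed \cite{Me}, the convolution kernel $\Phi$ of $h(L)$ has compact support. It is smooth, because $L$ is subelliptic and all the operators $L^kh(L)$ are bounded. Thus $h(L)=\lambda(\Phi)$ with $\Phi=\Phi^*\in C_{\rm c}^\infty(G)$.

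The function $h$ is entire, with $h(0)=1$ and $h'(0)<0$. It is less than $1$ on $(0,\infty)$ and tends to $0$ at $+\infty$. So, for small $\epsilon>0$, it is an analytic diffeomorphism from $(-\epsilon,\epsilon)$ onto an interval $I\subset(0,\infty)$ that is disjoint from $h([\epsilon,\infty))$.

Multiplying $L$ by a small constant and rescaling $m$, we may assume that ${\rm supp}\,m\subset(-\epsilon,\epsilon)$. Let $f=m\circ h^{-1}$ on $I$, and $f=0$ elsewhere. Then $f\in\Gev$, $f(0)=0$ and $f\circ h=m$ on $[0,\infty)$. By Theorem \ref{main}(a) and Lemma \ref{calc}(i), we have $f(\Phi)\in L^1(G)$ and $m(L)=\lambda(f(\Phi))$.
\end{proof}

\subsection{Symmetry and algebraic groups}

For $\ell\in\g^*$, let $\g(\ell)$ be its coadjoint stabilizer and put $\m(\ell)=\g(\ell)+[\g,\g]$. Let $\m(\ell)^\infty$ be the intersection of the lower central series of $\m(\ell)$. For an exponential Lie group, the condition
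\begin{equation}\label{boidol}
\ell\big(\m(\ell)^\infty\big)=0\qquad\text{for all }\ell\in\g^*
\end{equation}
is equivalent to $^*$-regularity of $L^1(G)$ by Boidol \cite{Bo}, and to symmetry of $L^1(G)$ by Poguntke \cite{Po}.

\begin{proof}[Proof of Theorem \ref{alg}]
Theorem \ref{main}(a) gives (i)$\Rightarrow$(ii), and Lemma \ref{calc}(ii) gives (ii)$\Rightarrow$(iii). The group is exponential, so (iii) and (iv) are both equivalent to \eqref{boidol}. It remains to show that \eqref{boidol} fails when $G$ is resonant.

Suppose that $[Y,Y']\neq0$, where $Y\in\g_\mu(X)$, $Y'\in\g_{-\mu}(X)$ and $\mu\neq0$. Write $X=X_0+X_1$, with $X_0\in\R^r$ and $X_1$ in the Lie algebra of $U$. Since $\ad X_0$ is diagonalizable, successive conjugations along the lower central series of $U$ reduce us to the case $[X_0,X_1]=0$. Then $\ad X_0$ is the semisimple part of $\ad X$, and we may assume that $X=X_0$.

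Choose $\ell$ vanishing on the nonzero eigenspaces of $\ad X$, with $\ell([Y,Y'])\neq0$. Then $X\in\g(\ell)$, so $X,Y,Y'\in\m(\ell)$. As $[X,Y]=\mu Y$, both $Y$ and $[Y,Y']$ lie in $\m(\ell)^\infty$. This violates \eqref{boidol}.
\end{proof}

\end{document}
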